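# The strong law for entries of random matrix products without proximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Péneau proved that the entries of a product of i.i.d. invertible matrices obey the same strong law as its norm, assuming a first moment, strong irreducibility and proximality. We remove proximality, both from the strong law and from the tail estimate behind it. The only exceptions are real measures carried by $GL_{d/2}(\mathbb R)\otimes O(2)$, and for these we give an exact criterion. This answers a question of Benoist and Quint. The results follow from an estimate for all linear forms in the entries, which needs neither moments nor irreducibility.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Let $g_1,g_2,\dots$ be independent with law $\nu$ on $GL_d(\mathbb K)$, and put
$$A_n=g_1\cdots g_n,\qquad N(g)=\log(\|g\|\,\|g^{-1}\|),\qquad S_k=\sum_{j\le k}(1+N(g_j)).$$
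Write $\rho$ for the spectral radius and $\Gamma$ for the group generated by the support of $\nu$.

The measure is *strongly irreducible* if $\Gamma$ preserves no finite union of proper nonzero subspaces of $\mathbb K^d$. It is *proximal* if some product of elements of its support has a simple eigenvalue exceeding all the others in modulus. It has a *first moment* if $\mathbb E\log^+\|g_1^{\pm1}\|<\infty$. In that case $\frac1n\log\|A_n\|\to\lambda_1$ almost surely, by Furstenberg and Kesten. For a nonzero linear form $f$ and a nonzero vector $v$, we ask whether
$$\tfrac1n\log|fA_nv|\longrightarrow\lambda_1\quad\text{almost surely.}\tag{SL}$$

### 1.1 Previous results

For strongly irreducible and proximal $\nu$, (SL) was proved by Guivarc'h and Raugi [GR] under an exponential moment. Xiao, Grama and Liu [XGL], using [BQ1], proved it under a second moment. Péneau [P1, Theorem 1.3 and Corollaries 1.4, 1.5] reached the first moment. His pivoting method gives, for unit $f,v$,
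$$\mathbb P\big(|fA_nv|\le e^{-t}\|A_n\|\big)\le Ce^{-cn}+C\sum_{k\ge1}e^{-ck}\,\mathbb P(N(g_1)>t/k),\tag{P}$$
with similar bounds for the spectral radius and the stationary measure. The tail estimate in his sequel [P2] keeps both algebraic hypotheses.

Benoist and Quint asked whether proximality can be dropped ([BQ2, p. 231]; see [P1, §5.5]). Péneau observed that plane rotations give a counterexample, and asked what happens when the entry never vanishes.

The closest results I know without proximality are the following.

- He and de Saxcé [HS] prove non-concentration estimates for integer matrices with an exponential moment, using expansion modulo primes.
- Becker and Breuillard [BB] bound the probability of lying exactly on a subvariety of a semisimple group.
- Aoun and Sert [AS] prove the strong law for $\rho(A_n)$ for every $\nu$ with a second moment, and leave the first moment case open.

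### 1.2 New results

Let $G$ be the Zariski closure of $\Gamma$ in $GL_d(\mathbb C)$, let $G^\circ$ be its identity component, and let $\Gamma^\circ=\Gamma\cap G^\circ$. A *compact factor* is a nontrivial semisimple algebraic quotient of $G^\circ$ in which $\Gamma^\circ$ has bounded image. Put $\theta=1$ if there is no compact factor, and $\theta=1/3$ otherwise. For $c>0$ set
$$\Psi(t)=\sum_{k\ge1}e^{-ck^\theta}\,\mathbb P(S_k>ct).$$
This function is positive and non-increasing. Since $S_k^p\le k^p\sum_{j\le k}(1+N(g_j))^p$,
$$\int_0^\infty t^{p-1}\Psi(t)\,dt\le C_p\,\mathbb E(1+N(g_1))^p\qquad(p>0).\tag{1}$$
So a bound by $\Psi$ loses no polynomial moment.

Call $\nu$ *exceptional* if $\mathbb K=\mathbb R$, $d=2q$, and $\Gamma\subset GL_q(\mathbb R)\otimes O(2)$ for some identification $\mathbb R^d=\mathbb R^q\otimes\mathbb R^2$. We then write $A_n=B_n\otimes R_n$, with $R_n\in O(2)$ defined up to sign.

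**Theorem A.** *Let $\nu$ be strongly irreducible, with no moment assumption. There are $C,c>0$ such that the following hold for all $n\ge1$, $t\ge0$ and unit $f,v$.*

1. *If $\nu$ is not exceptional, then $\mathbb P(|fA_nv|\le e^{-t}\|A_n\|)\le Ce^{-cn^\theta}+C\Psi(t)$.*
2. *Every $\nu$-stationary probability $\xi$ on $\mathbf P(\mathbb K^d)$ satisfies $\xi\{[u]:|fu|\le e^{-t}\|u\|\}\le C\Psi(t)$.*
3. *$\mathbb P(\rho(A_n)\le e^{-t}\|A_n\|)\le C\Psi(t)$.*

A strongly irreducible proximal measure is not exceptional and has $\theta=1$ (Lemma 8). Since $\mathbb P(S_k>u)\le k\,\mathbb P(1+N(g_1)>u/k)$, Theorem A contains (P), up to constants.

It is sharper than (P) even in that case. Suppose $\theta=1$ and $\mathbb Ee^{\epsilon N(g_1)^\alpha}<\infty$ for some $\epsilon>0$ and $0<\alpha\le1$. Markov's inequality and $S_k^\alpha\le\sum_{j\le k}(1+N(g_j))^\alpha$ give $\Psi(t)\le Ce^{-c't^\alpha}$. In general (P) gives only the exponent $\alpha/(1+\alpha)$.

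**Theorem B.** *Let $\nu$ be strongly irreducible with a first moment.*

1. *If $\nu$ is not exceptional, (SL) holds for all nonzero $f,v$.*
2. *If $\nu$ is exceptional, (SL) holds unless both $f=f_1\otimes f_0$ and $v=v_1\otimes v_0$ are pure tensors. In that case, almost surely, the convergence holds if and only if $\frac1n\log|f_0R_nv_0|\to0$.*
3. *For every exceptional $\nu$, (SL) fails for some finitely supported measure with the same Zariski closure and some $f,v$. In every even dimension, (SL) can fail even though $fA_nv$ never vanishes.*

Part 1 covers all complex measures and all odd dimensions. It also covers all totally strongly irreducible measures with $d\ge3$, which is the form of the question in [P1], because $\bigwedge^2(\mathbb R^q\otimes\mathbb R^2)$ is reducible for $q\ge2$. Non-proximal examples include Zariski dense walks on the real groups $SL_q(\mathbb C)\subset GL_{2q}(\mathbb R)$, $SO(3)$ and $SL_2(\mathbb R)\otimes SO(3)$.

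Both theorems come from one estimate. Let $H$ be the last term of the derived series of $G^\circ$. It is connected, perfect and normal in $G$, and it equals $[G^\circ,G^\circ]$ when $G$ is reductive. Its complex linear span $\mathcal A$ is a unital algebra normalised by $G$. Let $\mathcal A_1$ be the unit ball of $\mathcal A$. For a linear form $F$ on $M_d(\mathbb C)$, put
$$F^\sharp(g)=\max_{a,b\in\mathcal A_1}|F(agb)|,\qquad\text{so that}\quad |F(g)|\le F^\sharp(g)\le\|F\|\|g\|.$$

**Theorem C.** *Assume that $G$ is reductive, or that there is no compact factor. There are $C,c,K>0$ such that for all $\|F\|\le1$, $n\ge1$ and $t\ge0$,*
$$\mathbb P\Big(|F(A_n)|\le e^{-Kt}\|A_n\|,\ \ F^\sharp(A_n)\ge e^{-t}\|A_n\|\Big)\le Ce^{-cn^\theta}+C\Psi(t).$$
*The term $Ce^{-cn^\theta}$ can be omitted if the event is intersected with $\{S_n>Kt\}$.*

**Corollary D.** *Let $\nu$ have a first moment.*

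1. *Suppose $G$ is connected and semisimple, or is connected and perfect with no compact factor. For every polynomial $Q$ in the entries that is not identically zero on $G$, $\frac1n\log|Q(A_n)|$ converges almost surely to a finite constant.*
2. *With no algebraic hypothesis, $\frac1n\log\rho(A_n)\to\lambda_1$ almost surely.*

Part 2 answers the question in [AS]. It and Theorem A(3) are reductions to the proximal case, and the same reductions apply to [P1]. The main new content is Theorems A(1), B and C.

**Scope.** The pivotal extraction of [P1] and its consequences for the first singular gap are false without proximality, and we do not use them. The exponent $1/3$ comes from Varjú's bound for compact groups and is probably not optimal.

**Method.** We show that the walk does not concentrate near points (§2), then near subspaces (§3), on the event that $S_m$ is bounded. A stopping argument removes this truncation (§4). The applications are in §5.

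### 1.3 Conventions for §§2–4

We assume the hypothesis of Theorem C. Replacing $g_j$ by $|\det g_j|^{-1/d}g_j$ changes neither the event in that theorem, nor $H$, $N$, $\theta$, nor the hypothesis. So we assume $|\det g_j|=1$.

Throughout, $s\ge1$. On $\{S_m\le s\}$ we have $m\le s$, and every product $B$ of consecutive factors of $A_m$ satisfies
$$\|B^{\pm1}\|\le e^{N(B)}\le e^s.\tag{2}$$

Constants depend only on $\nu$. The symbol $\varepsilon_m$ denotes a sequence $Ce^{-cm^\theta}$, which may change from line to line. Such bounds are stable under sums, square roots, polynomial factors, and replacing $m$ by $\lfloor m/2\rfloor$.

Projective spaces carry the metric $\delta([u],[u'])=\|u\wedge u'\|/(\|u\|\|u'\|)$.

## 2. Non-concentration near points

The first lemma is a truncated version of the regularity theorem of Gorodetski, Kleptsyn and Monakov [GKM]. Our proof compares a forward and a backward martingale, in the spirit of the Lyons–Zheng decomposition and of Peyre's proof of the Carne bound.

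**Lemma 1.** *Let $G$ act continuously on a compact metric space $(X,\delta)$, each $g$ being $e^{\kappa N(g)}$-Lipschitz. Suppose that $\nu\{I\}>0$ and that $\Gamma$ preserves no probability measure on $X$. Then there are $K,c>0$ such that for all $x,y,m,s$,*
$$\mathbb P\big(\delta(A_mx,y)\le e^{-Ks},\ S_m\le s\big)\le2e^{-cm}.$$

*Proof.* Consider finite sums $\Phi(g,y)=\sum_l\psi_l(g)\varphi_l(y)$, where $\varphi_l\in C(X,\mathbb R)$ and $\psi_l$ is real, bounded and Borel with $\int\psi_l\,d\nu=0$. The functions $\widehat\Phi(x)=\int\Phi(g,gx)\,d\nu(g)$ form a subspace of $C(X,\mathbb R)$.

Suppose this subspace contains no strictly positive function. By the Hahn–Banach and Riesz theorems, some probability $\mu$ annihilates it. For each $\varphi$, the continuous function $g\mapsto\int\varphi(gx)\,d\mu(x)$ is then orthogonal to every bounded function of mean zero. It is therefore constant on the support of $\nu$, which contains $I$. So $\mu$ is invariant, a contradiction.

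We can thus fix a bounded $\Phi$ such that, for all $x,y$,
$$\int\Phi(g,gx)\,d\nu(g)\ge1,\qquad\int\Phi(g,y)\,d\nu(g)=0.$$
Choose $r>0$ such that $|\Phi(g,y)-\Phi(g,y')|\le1/3$ for all $g$ whenever $\delta(y,y')\le r$. Put $x_j=g_{j+1}\cdots g_mx$ and $y_j=A_{j-1}^{-1}y$, and let
$$\Sigma=\sum_{j\le m}\Phi(g_j,g_jx_j),\qquad\Sigma'=\sum_{j\le m}\Phi(g_j,y_j).$$
The $j$-th term of $\Sigma$ has conditional mean at least $1$ given $(g_i)_{i>j}$. The $j$-th term of $\Sigma'$ has conditional mean $0$ given $(g_i)_{i<j}$. Azuma's inequality, applied once in each time direction, gives
$$\mathbb P(\Sigma\le2m/3)\le e^{-cm},\qquad\mathbb P(\Sigma'\ge m/3)\le e^{-cm}.$$

On the event in the lemma, applying $A_{j-1}^{-1}$ gives $\delta(g_jx_j,y_j)\le e^{(\kappa-K)s}\le r$ for every $j$, if $K$ is large. Hence $\Sigma-\Sigma'\le m/3$, and one of the two events above occurs. ∎

For compact groups we use the following result.

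**Varjú's theorem** [V, Corollary 7]. *Let $\mathcal K$ be a compact Lie group with semisimple identity component and a bi-invariant metric. Let $\mu$ be a probability on $\mathcal K$, and $\tilde\mu$ its image under inversion. Suppose $\operatorname{supp}(\tilde\mu*\mu)$ generates a dense subgroup. There is $c>0$ such that every Lipschitz $\varphi$ with Haar mean zero and $\|\varphi\|_2=1$ satisfies*
$$\Big\|\int\varphi(h^{-1}\,\cdot)\,d\mu(h)\Big\|_2\le1-c\log^{-2}(2+\|\varphi\|_{\rm Lip}).$$

**Lemma 2.** *Let such a group $\mathcal K$ act smoothly on a compact Riemannian manifold $X$, and suppose $\mathcal K^\circ$ has no fixed point. Suppose $\mu$ has an atom at the identity and its support generates a dense subgroup. If $Y_m$ has law $\mu^{*m}$, then for all $x,y$ and $0<r\le1$,*
$$\mathbb P\big(\operatorname{dist}(Y_mx,y)\le r\big)\le Cr+Cr^{-1}e^{-cm^{1/3}}.$$

*Proof.* Let $\sigma$ be Haar measure and $T\varphi(k)=\int\varphi(hk)\,d\mu(h)$. The operator $T$ preserves means and increases neither $L^2$ norms nor Lipschitz constants. Because of the atom, Varjú's theorem applies to $\tilde\mu$, that is, to $T$.

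Let $\varphi$ be $1$-Lipschitz with mean zero, and put $u=\|T^m\varphi\|_2$. If $u>0$, apply the theorem to $T^j\varphi/\|T^j\varphi\|_2$ for each $j<m$. This gives
$$u\le C\exp\big(-cm/\log^2(2+1/u)\big),\qquad\text{hence}\quad u\le Ce^{-cm^{1/3}}.$$
Since $T^m\varphi$ is $1$-Lipschitz with mean zero, $\|T^m\varphi\|_\infty^{2+\dim\mathcal K}\le Cu^2$. So for every Lipschitz $\varphi$,
$$\Big|\mathbb E\varphi(Y_m)-\int\varphi\,d\sigma\Big|\le C\|\varphi\|_{\rm Lip}\,e^{-cm^{1/3}}.\tag{3}$$

We may assume the metric on $X$ is $\mathcal K$-invariant. The $\mathcal K^\circ$-orbits are connected, and by compactness their diameters are bounded below. So the orbit of $y$ contains at least $c/r$ points $y_i$ at mutual distance greater than $4r$. The sets $\{k:\operatorname{dist}(kx,y_i)\le2r\}$ are disjoint left translates of $\{k:\operatorname{dist}(kx,y)\le2r\}$. The latter set therefore has Haar measure at most $Cr$. Now apply (3) to $\varphi(k)=(2-\operatorname{dist}(kx,y)/r)^+$. ∎

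Let $E=M_d(\mathbb C)$, with $G$ acting by left multiplication, and with the Hermitian norm $|z|=(\operatorname{tr}(z^*z)/d)^{1/2}$. Then $|z|\le\|z\|\le\sqrt d\,|z|$ and $|az|\le\|a\||z|$.

Fix $1\le k<d^2$. Put $U=\bigwedge^kE$ and $\overline U=U/U^H$, with the quotient norm. The group $H$ fixes no point of $\mathbf P(\overline U)$. Indeed, $H$ is perfect, so a fixed line consists of fixed vectors $\bar u$. For such a vector, $h\mapsto hu-u$ is a homomorphism from $H$ to the abelian group $U^H$. It is trivial, so $\bar u=0$.

We decompose $\overline U=\bigoplus_iU_i$ as follows. If there is no compact factor, we use a single summand. Otherwise $G$ is reductive, and the $U_i$ are the isotypic components for $G^\circ$. In both cases $G$ permutes the $U_i$. Let $X=\bigcup_i\mathbf P(U_i)$.

**Lemma 3.** *There is $K$ such that for all $x,y\in X$ and all $m,s$,*
$$\mathbb P\big(\delta(A_mx,y)\le e^{-Ks},\ S_m\le s\big)\le\varepsilon_m.$$

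*Proof.* Distinct components of $X$ are at positive distance. So we may treat each orbit of components separately, and assume that $G$ permutes them transitively. Each $g$ is $e^{2kN(g)}$-Lipschitz on $X$.

We may also assume $\nu\{I\}>0$. To see this, run the walk with law $(\nu+\delta_I)/2$ for $2m$ steps. With probability at least $1/(2m+1)$, exactly $m$ steps are drawn from $\nu$. Conditionally on this, its pair $(A'_{2m},S'_{2m})$ has the law of $(A_m,S_m+m)$. The estimate for this walk at $(2m,2s)$ therefore gives the estimate for $\nu$, with $2K$ in place of $K$ and an extra factor $2m+1$.

If $X$ carries no invariant probability, Lemma 1 applies. Suppose that $\mu$ is one. It charges every $\mathbf P(U_i)$, and we follow Furstenberg's argument [F].

Among the subspaces of $U_i$ with positive mass, consider those of minimal dimension. Any two meet in a null set, so the maximal mass among them is attained, by finitely many. Let $W_i$ be one of these. Its $\Gamma^\circ$-orbit is finite, so it is invariant under the connected group $G^\circ$. The restriction of $\mu$ to $\mathbf P(W_i)$ is $\Gamma^\circ$-invariant and charges no proper subspace. Hence $\Gamma^\circ$ is bounded in $PGL(W_i)$. Otherwise a normalised sequence would converge to a nonzero singular map, and the restricted measure would be carried by the image of that map.

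Since $H$ acts nontrivially on $\mathbf P(W_i)$, the image of $G^\circ$ in $PGL(W_i)$ is not solvable. Its quotient by its radical is a compact factor. Thus $\theta=1/3$, $G$ is reductive, and $U_i$ is isotypic. In particular $\Gamma^\circ$ is bounded in $PGL(U_i)$ for every $i$.

The bijections of $X$ that permute the components by projective maps form a linear algebraic group. In it, the image of $\Gamma$ has compact closure $\mathcal K$. The Zariski closure of $\mathcal K^\circ$ is the image of $G^\circ$. This image is semisimple, because the centre of $G^\circ$ acts by scalars on each $U_i$. So $\mathcal K^\circ$ has finite centre and is semisimple. It has no fixed point, since such a point would be fixed by $H$.

Finally, apply Lemma 2 with $r=e^{-cm^{1/3}/2}$. For large $K$ we have $r\ge e^{-Ks}$, because $s\ge m$. ∎

## 3. Non-concentration near subspaces

For subspaces $W,W'\subset E$ of equal dimension and $z\in E$, put
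$$\Delta(W',W)=\max_{z\in W',\,|z|\le1}\operatorname{dist}(z,W),$$
$$D(z,W)=\max_{a\in\mathcal A_1}\operatorname{dist}(az,W),\qquad\eta(W)=\max_{z\in W,\,|z|\le1}D(z,W).$$
Thus $\eta(W)$ measures how far $W$ is from being $H$-invariant. The number $\Delta$ is the sine of the largest principal angle. If the dimension is $k$ and $w,w'\in U$ are unit Plücker vectors, then $|\langle w,w'\rangle|$ is the product of the cosines of these angles. Hence
$$\Delta(W',W)\le\delta([w'],[w])\le\sqrt k\,\Delta(W',W).\tag{4}$$

**Lemma 4.** *There is $K_*$ such that, if $\dim W=\dim W'$ and $\eta(W)\ge e^{-s}$, then*
$$\mathbb P\big(\Delta(A_mW',W)\le e^{-K_*s},\ S_m\le s\big)\le\varepsilon_m.$$

*Proof.* Let $p_i:U\to U_i$ be the natural projections, and let $(h_l)$ be a basis of $\mathcal A$ contained in $H$. Using (4) and the fact that $h_l-I$ kills $U^H$,
$$\eta(W)\le C\max_l\Delta(h_lW,W)\le C\max_l\|h_lw-w\|\le C'\max_i\|p_iw\|.$$
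Fix $i$ with $\|p_iw\|\ge e^{-s}/C'$.

On the event in the lemma, (4) gives a scalar $\zeta$ with $\|w-\zeta A_mw'\|\le\sqrt k\,e^{-K_*s}$. Let $j$ be the index with $A_mU_j=U_i$. Then $\|p_iw-\zeta A_mp_jw'\|\le Ce^{-K_*s}$. If $K_*$ is large, it follows that $p_jw'\ne0$ and
$$\delta(A_m[p_jw'],[p_iw])\le Ce^{(1-K_*)s}\le e^{-Ks}.$$
Apply Lemma 3 and sum over the finitely many $j$. ∎

The next step is a quantitative form of Furstenberg's induction on dimension.

**Proposition 5.** *For each $0\le k<d^2$ there is $K_k\ge2$ such that, for every $W\subset E$ of dimension $k$ and all $m,s$,*
$$\mathbb P\big(\operatorname{dist}(A_m,W)\le e^{-K_ks},\ D(A_m,W)\ge e^{-s},\ S_m\le s\big)\le\varepsilon_m.$$

*Proof.* For $k=0$ we have $D(z,0)=\operatorname{dist}(z,0)$, so the event is empty with $K_0=2$. For $k\ge1$ put
$$L=3K_*+1,\qquad K_k=3K_{k-1}+L+3.$$
Call the event $\mathcal E$. We may assume that it is nonempty and that $m\ge2$. The inequality $D(z,W)\le\operatorname{dist}(z,W)+\eta(W)|z|$, together with (2), gives
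$$\eta(W)\ge e^{-s}(e^{-s}-e^{-2s})\ge e^{-3s}.$$

Write $A_m=Bz$, where $B$ is the product of the first $m'=\lfloor m/2\rfloor$ factors. Resample these factors independently, obtaining $B'$, and let $\mathcal E'$ be the corresponding event for $B'z$. By the Cauchy–Schwarz inequality, $\mathbb P(\mathcal E)^2\le\mathbb P(\mathcal E\cap\mathcal E')$.

Put $W_1=B^{-1}W$, $W_2=B'^{-1}W$ and $r=e^{(1-K_k)s}$. On $\mathcal E\cap\mathcal E'$,
$$\operatorname{dist}(z,W_1)\le r,\qquad\operatorname{dist}(z,W_2)\le r,\qquad D(z,W_2)\ge e^{-3s}.$$
The first two bounds follow from (2). For the third, write $aB'z=B'(B'^{-1}aB')z$ with $a\in\mathcal A_1$, and note that $B'^{-1}aB'\in\mathcal A$ has norm at most $e^s$. We split $\mathcal E\cap\mathcal E'$ into two parts.

*First part: $\Delta(W_2,W_1)\le e^{-Ls}$.* Then $\Delta(BW_2,W)\le e^{(1-L)s}=e^{-3K_*s}$. Condition on the resampled factors and apply Lemma 4 with $3s$ in place of $s$. This part has probability at most $\varepsilon_{m'}$.

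*Second part: $\Delta(W_2,W_1)>e^{-Ls}$.* Condition on the factors of $B$ and $B'$. There are a unit vector $u\in W_2$ and a unit linear form $\phi$ vanishing on $W_1$ with $|\phi(u)|>e^{-Ls}$. The space $W_3=W_2\cap\ker\phi$ has dimension $k-1$ and does not depend on $z$.

Let $z_2$ be the orthogonal projection of $z$ on $W_2$. Then $|\phi(z_2)|\le2r$, and $z_2-\frac{\phi(z_2)}{\phi(u)}u\in W_3$. Hence
$$\operatorname{dist}(z,W_3)\le3re^{Ls}\le e^{-3K_{k-1}s},\qquad D(z,W_3)\ge D(z,W_2)\ge e^{-3s}.$$
Apply the induction hypothesis to $z$, with $3s$ in place of $s$. This part has probability at most $\varepsilon_{m-m'}$.

Therefore $\mathbb P(\mathcal E)\le(\varepsilon_{m'}+\varepsilon_{m-m'})^{1/2}$. ∎

For a linear form $\ell$ on $E$, put $\ell^\flat(g)=\max_{a\in\mathcal A_1}|\ell(ag)|$.

**Corollary 6.** *There is $K'$ such that for all $\|\ell\|\le1$ and all $m,s$,*
$$\mathbb P\big(|\ell(A_m)|\le e^{-K's},\ \ell^\flat(A_m)\ge e^{-s},\ S_m\le s\big)\le\varepsilon_m.$$

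*Proof.* Let $|\ell|$ be the norm dual to $|\cdot|$. If the event is nonempty, (2) gives $e^{-2s}\le\|\ell\|\le|\ell|\le\sqrt d$. For $W=\ker\ell$ we have $\operatorname{dist}(z,W)=|\ell(z)|/|\ell|$. So on the event,
$$\operatorname{dist}(A_m,W)\le e^{(2-K')s},\qquad D(A_m,W)\ge e^{-s}/\sqrt d\ge e^{-ds}.$$
Take $K'=dK_{d^2-1}+2$ and apply Proposition 5 with $ds$ in place of $s$. ∎

## 4. Removing the truncation

**Proposition 7.** *Let $M=7K'+2$. For $\|F\|\le1$ and $t\ge1$, let*
$$\mathcal E=\big\{|F(A_n)|\le e^{-Mt}\|A_n\|,\ F^\flat(A_n)\ge e^{-t}\|A_n\|\big\}.$$
*Then*
$$\mathbb P(\mathcal E,\ S_n\le2t)\le\varepsilon_n,\qquad\mathbb P(\mathcal E,\ S_n>2t)\le\sum_{k\ge1}\varepsilon_k\,\mathbb P(S_k>t).$$

*Proof.* For any window $\Lambda=\{p+1,\dots,q\}\subset\{1,\dots,n\}$, we claim that
$$\mathbb P\big(\mathcal E,\ S_q\le2t\ \big|\ (g_i)_{i\notin\Lambda}\big)\le\varepsilon_{q-p}.\tag{5}$$
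Write $A_n=A_pBQ$, where $B$ is the product over $\Lambda$. The form $\ell(z)=F(A_pzQ)/(\|A_p\|\|Q\|)$ has norm at most $1$ and depends only on the factors outside $\Lambda$. If $S_q\le2t$, then (2) and $Q=A_q^{-1}A_n$ give
$$e^{-4t}\|A_p\|\|Q\|\le\|A_n\|\le e^{2t}\|A_p\|\|Q\|.$$
Moreover $aA_n=A_p(A_p^{-1}aA_p)BQ$, and for $a\in\mathcal A_1$ the element $A_p^{-1}aA_p\in\mathcal A$ has norm at most $e^{2t}$. So on $\mathcal E\cap\{S_q\le2t\}$,
$$|\ell(B)|\le e^{-7K't},\qquad\ell^\flat(B)\ge e^{-7t}.$$
Corollary 6 with $s=7t$ proves (5). The window $\{1,\dots,n\}$ gives the first assertion.

For the second, let $\tau=\min\{k:S_k>2t\}$. Suppose $\tau=k\le n$, and put $j=\lfloor(k-1)/2\rfloor$. Then $S_{2j}\le2t$. So one of the two windows $\Lambda=\{1,\dots,j\}$ and $\Lambda=\{j+1,\dots,2j\}$ contributes at most $t$ to $S_k$. For that window,
$$\sum_{i\le k,\ i\notin\Lambda}(1+N(g_i))>t.$$
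This last event depends only on the factors outside $\Lambda$, and its probability is at most $\mathbb P(S_k>t)$. By (5),
$$\mathbb P(\mathcal E,\ \tau=k)\le2\varepsilon_j\,\mathbb P(S_k>t),$$
with $\varepsilon_0=1$. Sum over $k$. ∎

**Proof of Theorem C.** Applying Proposition 7 to the transposed measure gives the same statement with $\max_{b\in\mathcal A_1}|F(A_nb)|$ in place of $F^\flat(A_n)$. Use one $M\ge2$ for both versions, and put $K=2M^2$.

Fix a basis $(a_i)$ of $\mathcal A$ in $\mathcal A_1$, and put $F_i(z)=F(a_iz)$. Then
$$F^\sharp(g)\le C_0\max_i\max_{b\in\mathcal A_1}|F_i(gb)|.$$
Since $\Psi$ is positive and non-increasing, we may assume $t\ge\max(1,\log C_0)$ after enlarging $C$.

On the event in Theorem C, some $i$ satisfies $\max_b|F_i(A_nb)|\ge e^{-2t}\|A_n\|$. There are two cases.

- If $|F_i(A_n)|\le e^{-2Mt}\|A_n\|$, the transposed event of Proposition 7 occurs for $F_i$, with parameter $2t$.
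- Otherwise $F^\flat(A_n)\ge e^{-2Mt}\|A_n\|$, and the event of Proposition 7 occurs for $F$, with parameter $2Mt$.

Adding these finitely many probabilities proves the bound. If $S_n>Kt$, then $S_n>4Mt$, so only the second estimate of Proposition 7 is needed. ∎

## 5. Applications

### 5.1 The algebra $\mathcal A$

When $\mathbb K=\mathbb R$, the group $H$ is stable under complex conjugation. So $\mathcal A$ is the complexification of $\mathcal A_{\mathbb R}=\mathcal A\cap M_d(\mathbb R)$.

**Lemma 8.** *Let $\nu$ be strongly irreducible. Then $G$ is reductive, and the following hold.*

1. *If $\mathbb K=\mathbb C$ or $\nu$ is proximal, then $\mathcal A=M_d(\mathbb C)$. If $\nu$ is proximal, there is no compact factor.*
2. *If $\mathbb K=\mathbb R$ and $\nu$ is not exceptional, then $\mathcal A_{\mathbb R}$ acts irreducibly on $\mathbb R^d$.*
3. *If $\nu$ is exceptional, then $\mathcal A=M_q(\mathbb C)\otimes I$.*

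*Proof.* The finite-index subgroup $\Gamma^\circ$ acts irreducibly on $\mathbb K^d$. So $\mathbb C^d$ is a semisimple $G^\circ$-module, $G$ is reductive, and $G^\circ$ is the product of its centre and $H$. By Schur's lemma, every irreducible $G^\circ$-submodule of $\mathbb C^d$ is irreducible under $H$.

If $\mathbb C^d$ is irreducible under $G^\circ$, Burnside's theorem gives $\mathcal A=M_d(\mathbb C)$. Otherwise $\mathbb K=\mathbb R$, and the commutant $\mathcal D$ of $\Gamma^\circ$ in $M_d(\mathbb R)$ is a division algebra other than $\mathbb R$. It contains some $J$ with $J^2=-I$. A real matrix commuting with $J$ has no simple dominant eigenvalue, so $\nu$ is not proximal. The eigenspaces of $J$ split $\mathbb C^d$ into two irreducible $H$-modules of dimension $q=d/2$.

Suppose that $\mathcal A_{\mathbb R}$ preserves a proper nonzero subspace $V_0\subset\mathbb R^d$. We are then in the second situation, and $V_0\otimes\mathbb C$ is an irreducible $H$-module of dimension $q$. So $\mathcal A_{\mathbb R}$ restricts onto $\operatorname{End}(V_0)$. As $J$ commutes with $\mathcal A_{\mathbb R}$, this forces $JV_0\cap V_0=0$. Hence
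$$\mathbb R^d=V_0\oplus JV_0=V_0\otimes\mathbb R^2,\qquad\mathcal A_{\mathbb R}=\operatorname{End}(V_0)\otimes I,$$
and $J$ acts as a quarter turn on $\mathbb R^2$.

The division algebra $\mathcal D$ lies in $I\otimes M_2(\mathbb R)$, so $\mathcal D=\mathbb R[J]$. Every $g\in G(\mathbb R)$ normalises $\mathcal A_{\mathbb R}$, so $g=B\otimes R$ by the Skolem–Noether theorem. It also normalises $\mathcal D$, so $gJg^{-1}=\pm J$ and $R$ is a similarity. Thus $\nu$ is exceptional, which proves (2).

If $\nu$ is exceptional, then $H\subset GL_q(\mathbb C)\otimes I$. The argument above applies to $V_0=\mathbb R^q\otimes e_1$ and gives (3).

Finally, suppose that $\nu$ is proximal and has a compact factor, which we may take simple and adjoint. The corresponding simple ideal of the Lie algebra of $H$ gives a decomposition $\mathbb C^d=V_1\otimes V_2$ with $\dim V_1\ge2$. Each $g\in\Gamma^\circ$ has the form $g'\otimes g''$, with $g'$ in a bounded subgroup of $PGL(V_1)$. All eigenvalues of $g'$ have the same modulus, so $g$ has no simple dominant eigenvalue. This is a contradiction, since a power of any proximal element of $\Gamma$ lies in $\Gamma^\circ$. ∎

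Now let $F(g)=fgv$, with $f,v$ of norm one. If $\nu$ is not exceptional, then $\mathcal A\cap M_d(\mathbb K)$ acts irreducibly on $\mathbb K^d$ and on its dual. So $F^\sharp(g)>0$ for every nonzero $g\in M_d(\mathbb K)$. By compactness, uniformly in $f,v$,
$$F^\sharp(g)\ge c_0\|g\|\qquad(g\in M_d(\mathbb K)).\tag{6}$$

If $\nu$ is exceptional, use the tensor product Euclidean norm, which changes only constants. View $f,v$ as $q\times2$ matrices. Then $F(B\otimes R)=\operatorname{tr}(B\,vR^Tf^T)$, and Lemma 8(3) gives
$$\|vR^Tf^T\|\le\frac{F^\sharp(B\otimes R)}{\|B\otimes R\|}\le q\,\|vR^Tf^T\|.\tag{7}$$

### 5.2 Proof of Theorem A

We may assume that $t$ is large, and we may decrease the constant $c$ in $\Psi$.

**(1)** Apply Theorem C with parameter $t/K$, and use (6).

**(2)** By stationarity, for every $n$,
$$\xi\{[u]:|fu|\le e^{-t}\|u\|\}\le\int\mathbb P\big(|fA_nv|\le e^{-t}\|A_n\|\big)\,d\xi([v]),\qquad\|v\|=1.$$
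If $\nu$ is not exceptional, let $n\to\infty$ and use part 1.

If $\nu$ is exceptional, let $f_0,v_0\in\mathbb R^2$ be top right singular vectors of $f,v$. Then $\|vR^Tf^T\|\ge\frac12|\langle f_0,Rv_0\rangle|$. By Theorem C and (7), the integrand is at most
$$Ce^{-cn^\theta}+C\Psi(t)+\mathbb P\big(|\langle f_0,R_nv_0\rangle|\le2e^{-t/K}\big).$$
By strong irreducibility, the steps of $R_n$ generate an infinite subgroup of $O(2)/\{\pm I\}$. The Cesàro means of the laws of $R_n$ converge to the Haar measure of its closure. So the Cesàro means of the last term have upper limit at most $Ce^{-t/K}$. This is at most $C'\Psi(t)$ for small $c$, because $S_k\ge k$. Average over $n$ and apply the reverse Fatou lemma.

**(3)** First suppose $\mathcal A=M_d(\mathbb C)$, and take $F=\frac1d\operatorname{tr}$. Then $|F(g)|\le\rho(g)$ and $F^\sharp(g)\ge\|g\|/d$. Since $\rho(g)\ge\|g^{-1}\|^{-1}$, the event $\rho(A_n)\le e^{-t}\|A_n\|$ forces $S_n>N(A_n)\ge t$. The last sentence of Theorem C gives the bound.

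In the remaining case $\mathbb K=\mathbb R$. By [BQ1, Lemma 4.13], some $\bigwedge^r\mathbb R^d$ has a strongly irreducible and proximal subquotient $\pi$ such that $\|\pi(g)\|\ge c\|g\|^r$ on the semigroup generated by the support. We have $\rho(\pi(g))\le\rho(g)^r$ and $N(\pi(g))\le rN(g)$. Apply the first case to $\pi_*\nu$, using Lemma 8(1). ∎

### 5.3 Proof of Theorem B

Under a first moment, (1) gives $\sum_n\Psi(\epsilon n)<\infty$ for every $\epsilon>0$. Apply Theorem C with $t=\epsilon n$, and the Borel–Cantelli lemma. Almost surely, for every rational $\epsilon>0$ and all large $n$,
$$F^\sharp(A_n)\ge e^{-\epsilon n}\|A_n\|\quad\Longrightarrow\quad|F(A_n)|>e^{-K\epsilon n}\|A_n\|.$$
So, under the hypothesis of Theorem C and a first moment, each linear form $F$ satisfies almost surely
$$\tfrac1n\log|F(A_n)|\to\lambda_1\iff\tfrac1n\log F^\sharp(A_n)\to\lambda_1.\tag{8}$$

**(1)** This follows from (8) and (6).

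**(2)** Use (8) and (7). If $f$ or $v$ has rank two, then $vR^Tf^T$ never vanishes on the compact group $O(2)$, so its norm is bounded below. If both have rank one, this norm is a positive constant times $|f_0Rv_0|$.

**(3)** The first construction extends Péneau's planar example. The Lie group $G(\mathbb R)$ has finitely many components. It maps onto $SO(2)/\{\pm I\}$ or $O(2)/\{\pm I\}$. Choose a dense infinite cyclic or infinite dihedral subgroup of this image. Take lifts of its generators, together with finitely many generators of a dense subgroup of the kernel, and all their inverses.

The uniform measure on this finite set has Zariski closure $G$. Its walk $R_n$ is symmetric and finitely supported on a virtually cyclic group, hence recurrent. For pure tensors with $f_0v_0=0$, we get $fA_nv=0$ infinitely often, almost surely.

For the second assertion, let $B$ be uniform on a finite set of matrices with positive entries that generates a Zariski dense subgroup of $SL_q(\mathbb R)$. Let $\nu$ be the law of $B\otimes R$, where $R$ is the rotation by a fixed angle $\alpha\notin\pi\mathbb Q$. Taking commutators shows that $G$ contains $SL_q\otimes I$, and hence also $I\otimes SO(2)$. So $\nu$ is strongly irreducible on $\mathbb R^{2q}$.

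Take $f_1,v_1$ with positive coordinates. Then $fA_nv=(f_1B_nv_1)\cos(n\alpha+\phi)$, where $\phi$ is the angle between the unit vectors $f_0$ and $v_0$. By Baire's theorem, some $\phi$ satisfies both $\cos(n\alpha+\phi)\ne0$ for all $n$ and $|\cos(n\alpha+\phi)|<e^{-n^2}$ for infinitely many $n$. The entry never vanishes, yet $\liminf\frac1n\log|fA_nv|=-\infty$. ∎

### 5.4 Proof of Corollary D

**(1)** Here $H=G$. Let $V_Q$ be the finite-dimensional space of functions on $G$ spanned by the right translates of $Q$, with the action $\pi(g)\varphi(x)=\varphi(xg)$. Put $F(T)=(TQ)(I)$ for $T\in\operatorname{End}(V_Q)$. Then
$$F(\pi(g))=Q(g),\qquad F(\pi(x)T\pi(y))=(T\pi(y)Q)(x).$$
If the last expression vanishes for all $x,y\in G$, then $T=0$. So $F^\sharp$, defined for $\pi_*\nu$, is a norm on $\operatorname{End}(V_Q)$. The measure $\pi_*\nu$ has a first moment and inherits the hypothesis of Theorem C. By (8), $\frac1n\log|Q(A_n)|\to\lambda_1(\pi_*\nu)$ almost surely.

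**(2)** We use two standard facts, valid under a first moment [FK]. The Lyapunov spectrum of a block triangular product is the union of the spectra of its diagonal blocks. For an irreducible measure, $\frac1n\log\|A_nu\|\to\lambda_1$ in probability for each $u\ne0$.

Let $r$ be the multiplicity of $\lambda_1$. As in [AS], pass to $\bigwedge^r\mathbb C^d$, where the top exponent $r\lambda_1$ is simple. Some irreducible subquotient $\pi$ then has simple top exponent $r\lambda_1$.

Suppose $\pi$ is not strongly irreducible. Take a nonzero subspace of minimal dimension with finite orbit. The orbit has at least two members, and distinct members meet only in $0$. For nonzero $u_1,u_2$ in two distinct members, it follows that
$$\|\pi(A_n)u_1\wedge\pi(A_n)u_2\|\ge c\,\|\pi(A_n)u_1\|\,\|\pi(A_n)u_2\|.$$
So the first two exponents of $\pi$ coincide, a contradiction.

Theorem A(3), inequality (1) and the Borel–Cantelli lemma now give $\frac1n\log\rho(\pi(A_n))\to r\lambda_1$ almost surely. Since $\rho(\pi(A_n))^{1/r}\le\rho(A_n)\le\|A_n\|$, the result follows. ∎
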